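\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Irreducible bounded weight modules]{An elementary classification of irreducible bounded weight modules over the derivation Lie algebras of quantum tori}
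\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C_q$ be a rational quantum torus in $d>1$ variables. Liu and Zhao proved that every irreducible bounded weight module over $\Der(\C_q)$ is a subquotient of a tensor module $\V^\alpha(V,W)$. We give a short proof by linear algebra, which realizes the module as a submodule of $\V^\alpha(V,W)$. It uses no covers and no earlier classification theorem. The case of the Witt algebra $\W_d$, due to Billig and Futorny, is proved at the same time.
\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66

\section{Introduction}

Let $\C_q$ be a quantum torus in $d>1$ variables whose parameters $q_{ij}$ are roots of unity. Such algebras coordinatize extended affine Lie algebras of type $A$, see \cite{BGK}. Our subject is the Lie algebra $\Der(\C_q)$. For commutative $\C_q$ it is the Witt algebra $\W_d$ of vector fields on a torus.

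Shen \cite{Sh} and Larsson \cite{L} attached a $\W_d$-module of tensor fields to every $\gl_d$-module. Eswara Rao \cite{E} and Billig \cite{B} described the irreducible bounded modules that carry a compatible action of the functions on the torus. Billig and Futorny \cite{BF2} removed this extra hypothesis. Starting from Mathieu's classification for the Virasoro algebra \cite{M}, they found quadratic elements, the differentiators, that annihilate a given bounded module. With these they built a bounded cover on which the functions do act. Covers remain the standard tool for such problems, see for example \cite{HL}.

Tensor modules over $\Der(\C_q)$ first appeared in the work of Lin and Tan \cite{LT}. In \cite{LZ1}, Liu and Zhao introduced the larger family $\V^\alpha(V,W)$ and classified the irreducible bounded modules with a compatible action of the center of $\C_q$. Xu \cite{X} later reproved that result by means of jets. In \cite{LZ2}, Liu and Zhao showed that every irreducible bounded weight module is a subquotient of some $\V^\alpha(V,W)$. They construct a cover and then appeal to three theorems: the annihilation by differentiators \cite{BF1}, the classification in \cite{LZ1}, and, when the inner derivations act trivially, the classification in \cite{BF2}.

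Here we prove the theorem of \cite{LZ2} without any of these, see Theorem \ref{main}. We quote only the structural facts needed to state it. Let $\fm$ be the ideal of the point $(1,\dots,1)$ in the center of $\C_q$, and let $M$ be an irreducible bounded weight module. We show that, for large $k$, the coinvariants of $\fm^k\Der(\C_q)$ in $M$ are nonzero and finite dimensional. A quotient of them is $V\otimes W$, and the projection onto it embeds $M$ in $\V^\alpha(V,W)$. The main point is the nonvanishing. Because $d>1$, it can be derived from the nilpotency of a single quadratic operator for each coordinate direction, and this nilpotency follows by counting eigenvalues.

Several ideas are borrowed. Passing from coinvariants to an embedding is the pattern of Casselman's subrepresentation theorem \cite{CM}. Lemma \ref{nil} is a weak form of a relation known for irreducible modules over the twisted Heisenberg--Virasoro algebra \cite{LuZ}, and its proof uses the familiar device of splitting off a Weyl algebra. The statement of Lemma \ref{poly} is a version of the differentiator identities of \cite{BF1,BF2}, but the proof is different. The reduction of weights in Lemma \ref{fin} imitates the one used for covers in \cite{BF2,LZ2}. Lemma \ref{iso} and our use of the Euler field have counterparts for jet algebras in \cite{B,X}.

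We write $\Z$, $\N$ and $\C$ for the integers, the positive integers and the complex numbers. All vector spaces are over $\C$.

\section{Notation and the main result}

This section describes the algebra and its tensor modules, and ends with the theorem.

Let $d>1$. Elements of $\C^d$ are columns, $e_1,\dots,e_d$ is the standard basis, and $(u|v)=u^Tv$. Let $q=(q_{ij})$ be a $d\times d$ matrix of roots of unity with $q_{ii}=q_{ij}q_{ji}=1$.

\begin{definition}
The {\em rational quantum torus} $\C_q$ is the associative algebra with invertible generators $t_1,\dots,t_d$ and relations $t_it_j=q_{ij}t_jt_i$. Its monomials are written $t^n=t_1^{n_1}\cdots t_d^{n_d}$, $n\in\Z^d$.
\end{definition}

By \cite{N}, after a monomial change of generators we have $t_{2i}t_{2i-1}=q_it_{2i-1}t_{2i}$ for $1\le i\le z$, where $0\le 2z\le d$, and all other pairs of generators commute. As in \cite{LZ2}, we use such generators. Let $m_{2i-1}=m_{2i}$ be the order of the root of unity $q_i$, and let $m_i=1$ for $i>2z$. Put
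$$\xi_i=m_ie_i,\qquad x_i=t^{\xi_i},\qquad R=\bigoplus_{i=1}^d\Z\xi_i,\qquad \Gamma=\Z^d/R.$$
The center of $\C_q$ is $Z=\C[x_1^{\pm1},\dots,x_d^{\pm1}]$, and $t^rt^n=t^{r+n}$ for $r\in R$, $n\in\Z^d$. We have $\C_q=Z\oplus\C_q'$, where $\C_q'=[\C_q,\C_q]$ is spanned by the $t^s$ with $s\notin R$.

Let $\fm$ be the ideal of $Z$ generated by $x_1-1,\dots,x_d-1$. The clock and shift matrices identify $\C_q/\fm\C_q$ with the algebra of $N\times N$ matrices, where $N=m_2m_4\cdots m_{2z}$. Denote the image of $t^n$ by $X^n$. Then $\gl_N=\bigoplus_{\bar n\in\Gamma}\C X^n$ is $\Gamma$-graded.

Define derivations $\partial_i$ by $\partial_i(t^n)=n_it^n$, and let $\fh$ be their span. By \cite[Lemma 2.48]{BGK},
$$\D:=\Der(\C_q)=Z\fh\oplus\C_q',$$
where $\C_q'$ is identified with the inner derivations. The summand $Z\fh\cong Z\otimes\fh$ is spanned by the elements $D(u,r)=t^r\sum_iu_i\partial_i$ with $u\in\C^d$, $r\in R$. The $\Z^d$-graded Lie algebra $\D$ is a $Z$-module, its elements preserve $Z$, and
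\begin{equation}\label{leib}
[gA,B]=g[A,B]-B(g)A\qquad(g\in Z,\ A,B\in\D).
\end{equation}

A $\D$-module $M$ is a {\em weight module} if it is the sum of the spaces
$$M_\lambda=\{v\in M\mid \partial_iv=\lambda_iv\text{ for all }i\},\qquad\lambda\in\C^d.$$
It is {\em bounded} if the numbers $\dim M_\lambda$ have a common finite bound.

Let $\alpha\in\C^d$, let $V$ be a $\gl_d$-module, and let $W=\bigoplus_{\bar n\in\Gamma}W_{\bar n}$ be a $\Gamma$-graded $\gl_N$-module on which the identity matrix acts as $1$. The {\em tensor module} of \cite{LZ1} is
$$\V^\alpha(V,W)=\bigoplus_{n\in\Z^d}V\otimes W_{\bar n}\otimes t^n,$$
with the following action, where $r\in R$ and $s\notin R$:
\begin{equation}\label{act}
\begin{aligned}
D(u,r)(v\otimes w\otimes t^n)&=\big((u|\alpha+n)+ru^T\big)v\otimes w\otimes t^{n+r},\\
t^s(v\otimes w\otimes t^n)&=v\otimes X^sw\otimes t^{n+s}.
\end{aligned}
\end{equation}
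A nonzero $\Gamma$-graded module is {\em $\Gamma$-graded-irreducible} if its only graded submodules are $0$ and itself.

The matrices in \eqref{act} come from the subalgebra
$$\fp=\{A\in\D\mid A(Z)\subset\fm\}=\fm\fh\oplus\C_q'.$$
For $k\in\N$, the $Z$-submodule $\fm^k\fp$ is an ideal of $\fp$ by \eqref{leib}, and
\begin{equation}\label{sand}
\fm^{k+1}\D\subset\fm^k\fp\subset\fm^k\D.
\end{equation}

\begin{lemma}\label{iso}
There is an isomorphism of Lie algebras $\fp/\fm\fp\cong\gl_d\oplus\fsl_N$ under which $D(u,r)-D(u,0)\mapsto ru^T$ and $t^s\mapsto X^s$.
\end{lemma}

\begin{proof}
The rule $t^r-1\mapsto r$ identifies $\fm/\fm^2$ with $\C^d$, and hence $\fm\fh/\fm^2\fh$ with $\gl_d$. By \eqref{leib}, the bracket of $(t^r-1)D(u,0)$ and $(t^{r'}-1)D(u',0)$ goes to
$$(u|r')ru'^T-(u'|r)r'u^T=[ru^T,r'u'^T].$$
Next, $\C_q'/\fm\C_q'$ is the image of $[\C_q,\C_q]$ in $\gl_N$, which is $\fsl_N$. Finally $[\fm\fh,\C_q']\subset\fm\C_q'$, so the two summands commute.
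\end{proof}

The following theorem contains \cite[Theorem 2.5]{LZ2}, which has ``subquotient'' in place of ``submodule''.

\begin{theorem}\label{main}
Let $\C_q$ be a rational quantum torus in $d>1$ variables. Every irreducible bounded weight $\Der(\C_q)$-module $M$ is isomorphic to a submodule of some $\V^\alpha(V,W)$, where $\alpha\in\C^d$, the $\gl_d$-module $V$ is finite dimensional and irreducible, and the $\gl_N$-module $W$ is finite dimensional and $\Gamma$-graded-irreducible.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Since $M$ is irreducible, $M=\bigoplus_{n\in\Z^d}M_{\alpha+n}$ for some $\alpha\in\C^d$. Choose $K\in\N$ with $\dim M_\lambda\le K$ for all $\lambda$.

For the first two lemmas fix indices $i\ne j$; this is where $d>1$ is needed. Write $x=x_i$, and let $M^c$ and $\D^c$ be the eigenspaces of $\partial_j$ and $\ad\partial_j$ with eigenvalue $c$. Each $\D^c$ is stable under multiplication by $x^{\pm1}$. The elements $I_k=x^k\partial_j$ commute with each other and preserve all these eigenspaces. In the enveloping algebra of $\D$, put
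$$Q=I_0I_2-I_1^2.$$

\begin{lemma}\label{nil}
If $c\ne0$, then $Q^{2K}M^c=0$.
\end{lemma}

\begin{proof}
It suffices to consider $P=\bigoplus_{k\in\Z}M_{\lambda+k\xi_i}$ with $\lambda_j=c$. On $P$ we have the operators
$$H=m_i^{-1}\partial_i,\qquad L=m_i^{-1}x^{-1}\partial_i,\qquad T=c^{-1}I_1,\qquad S=H-TL.$$
They satisfy $[H,L]=-L$, $[H,I_k]=kI_k$ and $[L,I_k]=kI_{k-1}$, and $I_0=c$ on $P$. Hence $[L,T]=1$ and $[L,Q]=[T,Q]=0$, and therefore
$$[S,T]=[S,L]=0,\qquad [S,Q]=2Q.$$

The operator $S$ preserves the weight spaces. Let $b$ be one of its eigenvalues, and let $v\ne0$ be a weight vector with $Sv=bv$. The vectors $T^kv$ and $L^kv$, $k\ge0$, are weight vectors on which $S$ acts as $b$. So $TL=H-S$ and $LT=TL+1$ act on each of them by scalars, and their span is stable under $T$ and $L$. This span is infinite dimensional, since otherwise $[L,T]=1$ would have trace zero on it. Thus $b$ is an eigenvalue of $S$ on $M_{\lambda+k\xi_i}$ either for all $k\gg0$ or for all $k\ll0$.

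Each alternative holds for at most $K$ values of $b$, so $S$ has at most $2K$ eigenvalues on $P$. As $Q$ maps the generalized eigenspace for $b$ into that for $b+2$, we get $Q^{2K}P=0$.
\end{proof}

We now let $Q$ act on a tensor product, where it is computed by Lagrange's identity
\begin{equation}\label{lag}
\Big(\sum_k c_k\Big)\Big(\sum_k c_ky_k^2\Big)-\Big(\sum_k c_ky_k\Big)^2=\sum_{k<l}c_kc_l(y_k-y_l)^2.
\end{equation}

\begin{lemma}\label{poly}
Let $A\in\D^a$, $B\in\D^b$ and $v\in M^c$, where $a$, $b$, $c$, $b+c$ and $a+b+c$ are nonzero. Then $(x^{-k}A)(x^kB)v$ is a polynomial in $k\in\Z$ of degree less than $40K$.
\end{lemma}

\begin{proof}
Define $\theta:\D\to\D$ by $\theta(A)=A(x)\partial_j$. This map is $Z$-linear, preserves each $\D^a$, and satisfies $\theta^2=0$. By \eqref{leib},
\begin{equation}\label{adI}
\ad I_k=ax^k-kx^{k-1}\theta\quad\text{on }\D^a.
\end{equation}
On $\D^a\otimes\D^b\otimes M^c$ consider the commuting operators
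\begin{align*}
y_1&=x\otimes1\otimes1,& y_2&=1\otimes x\otimes1,& y_3&=1\otimes1\otimes c^{-1}I_1,\\
\theta_1&=\theta\otimes1\otimes1,& \theta_2&=1\otimes\theta\otimes1,& Q_1&=1\otimes1\otimes Q,
\end{align*}
and the unital algebra $C$ that they generate. On the third factor $I_0,I_1,I_2$ act as $c$, $cy_3$, $cy_3^2+c^{-1}Q_1$. Let $Q_2$ be the action of $Q$ on the tensor product of the last two factors, and $Q_3$ its action on the product of all three. Both lie in $C$.

Let $\mu:\D^a\otimes\D^b\otimes M^c\to M$ be the action map. Since $\D\otimes M\to M$ is a module homomorphism, the maps $\mu Q_1^k$, $\mu Q_2^k$, $\mu Q_3^k$ send any $A\otimes B\otimes v$ to
$$ABQ^kv,\qquad AQ^kBv,\qquad Q^kABv.$$
For $k=2K$ these vanish by Lemma \ref{nil}. So the ideal $\fa=\{g\in C\mid\mu g=0\}$ of $C$ contains the $2K$-th power of each generator of the ideal $\fr=(\theta_1,\theta_2,Q_1,Q_2,Q_3)$. Hence $\fr^{10K}\subset\fa$.

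Modulo $\fr$, the element $I_k$, $k=0,1,2$, acts on the three factors as $ay_1^k$, $by_2^k$, $cy_3^k$. Put $\eta=y_1-y_2$ and $\varepsilon=y_2-y_3$. By \eqref{lag},
$$0\equiv Q_2\equiv bc\,\varepsilon^2,\qquad 0\equiv Q_3\equiv ab\,\eta^2+ac(\eta+\varepsilon)^2+bc\,\varepsilon^2\pmod{\fr}.$$
Thus $\varepsilon^2\equiv0$ and $(b+c)\eta^2\equiv-2c\eta\varepsilon$. Squaring the last congruence gives $\eta^4\in\fr$, so $\mu\eta^{40K}=0$. Evaluated at $x^{-k-40K}A\otimes x^kB\otimes v$, this says that the finite difference of order $40K$ of our function is zero.
\end{proof}

\begin{lemma}\label{nonzero}
There is $k\in\N$ with $(\fm^k\D)M\ne M$.
\end{lemma}

\begin{proof}
If $M=M_0$, then $\D M=0$. Otherwise we construct a nonzero linear map $\Phi$ on $M$ that kills $(\fm^k\D)M$.

\smallskip
{\em Step 1.} Call a vector of $\C^d$ {\em regular} if it has no zero coordinate. Let $\beta\ne0$ be a weight of $M$. Choose a regular $h\in R$ such that $\beta\pm h$ are regular, and $u\in\C^d$ with $(u|h)(u|\beta)\ne0$. Since
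$$[D(u,-h),D(u,h)]=2(u|h)D(u,0)$$
is nonzero on $M_\beta$, one of the two spaces $D(u,\pm h)M_{\beta\mp h}$ is nonzero. In particular $M$ has a regular weight, so we may take $\beta$ regular from the start. Put $p(r)=\prod_{k=1}^dr_k(\beta_k-r_k)$, and define $\Phi:M\to M_\beta$ by
$$\Phi(v)=p(r)D(u,r)v\qquad(v\in M_{\beta-r},\ r\in R),$$
and by zero on the other weight spaces. As $p(\pm h)\ne0$, we have $\Phi\ne0$.

\smallskip
{\em Step 2.} Fix $i$, choose $j\ne i$, and use the notation above. Put $l=40K+2$ and $g=(x-1)^l$. We claim that
\begin{equation}\label{gen}
\Phi\big((g\D^b)M^c\big)=0\qquad\text{if }b\ne0\text{ and }c\ne0.
\end{equation}
Let $B\in\D^b$ have degree $s$, let $v\in M^c$ have weight $\lambda$, and put $r=\beta-\lambda-s$. It suffices to show that $\Phi((x^kB)v)$ is a polynomial in $k$ of degree less than $l$. It is zero if $r\notin R$. If $r\in R$, it equals
$$p(r-k\xi_i)\,\big(x^{-k}D(u,r)\big)(x^kB)v.$$
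The first factor has degree at most $2$ in $k$, and it vanishes identically unless $a:=r_j$ and $b+c=\beta_j-r_j$ are both nonzero. In that case Lemma \ref{poly} applies, because $a+b+c=\beta_j\ne0$. This proves \eqref{gen}.

\smallskip
{\em Step 3.} Now let $B\in\D^b$ and $v\in M^c$ with $b,c$ arbitrary. Let $y$ be a power of $x_j$, and write $\partial_j(y)=ay$. We take the power so high that $a$, $b-a$, $b-2a$, $c+a$ and $c+b-a$ are nonzero. By \eqref{leib},
\begin{equation}\label{br}
[gy\partial_j,\,gy^{-1}B]=(b-a)g^2B-gy^{-1}B(gy)\,\partial_j.
\end{equation}
The left side maps $v$ into $(g\D^a)M^{c+b-a}+(g\D^{b-a})M^{c+a}$, which $\Phi$ kills by \eqref{gen}. If $B\in Z\partial_j$, the right side is $(b-2a)g^2B$. So $\Phi$ kills $(g^2Z\partial_j)M$. If $B\in g\D^b$, the last term of \eqref{br} lies in $g^2Z\partial_j$, and we conclude that $\Phi((g^2B)v)=0$.

Thus $\Phi$ kills $\big((x_i-1)^{3l}\D\big)M$ for every $i$, and we may take $k=3ld$.
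\end{proof}

\begin{lemma}\label{fin}
For every $k\in\N$, the space $M/(\fm^k\D)M$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $v\in M_{\alpha+n}$, and suppose that $|n_i|>|\alpha_i|+km_i$ for some $i$. Apply to $v$ the element $(1-x_i^{\pm1})^k\partial_i$ of $\fm^k\D$, with the sign opposite to that of $n_i$. The result is $(\alpha_i+n_i)v$, where $\alpha_i+n_i\neq 0$, plus weight vectors for which $|n_i|$ is smaller and the other coordinates of $n$ are unchanged. By induction on $\sum_i|n_i|$, the quotient is spanned by the images of the finitely many $M_{\alpha+n}$ with $|n_i|\le|\alpha_i|+km_i$ for all $i$.
\end{proof}

It remains to read off $V$ and $W$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{nonzero} and \ref{fin} and by \eqref{sand}, the $\fp$-module $F=M/(\fm^k\fp)M$ is nonzero and finite dimensional for some $k\in\N$. Consider the Euler field
$$E=\sum_{i=1}^dm_i^{-1}(x_i-1)\partial_i\in\fp.$$
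It acts on $\fm^l/\fm^{l+1}$ as the scalar $l$. Lemma \ref{iso} sends it to the identity matrix of $\gl_d$, so $[E,\fp]\subset\fm\fp$. Hence $\ad E$ acts on $\fm^l\fp/\fm^{l+1}\fp$ as $l$. Since $(\fm\fp)F$ is a quotient of $(\fm\fp/\fm^k\fp)\otimes F$, each eigenvalue of $E$ on $(\fm\fp)F$ exceeds some eigenvalue on $F$ by a positive integer. An eigenvalue on $F$ with least real part therefore does not occur on $(\fm\fp)F$. It follows that
$$F/(\fm\fp)F=M/(\fm\fp)M$$
is a nonzero finite dimensional module over $\fp/\fm\fp\cong\gl_d\oplus\fsl_N$. As $\fm\fp$ is $\Gamma$-graded, so is this module, the image of $M_{\alpha+n}$ having degree $\bar n$. Let $U$ be a $\Gamma$-graded-irreducible quotient of it.

Choose an irreducible $\gl_d$-submodule $V$ of a homogeneous component of $U$. Then $\Hom_{\gl_d}(V,U)=\bigoplus_{\bar n}\Hom_{\gl_d}(V,U_{\bar n})$ is a nonzero graded $\fsl_N$-module; let $W$ be a $\Gamma$-graded-irreducible submodule. The evaluation map $V\otimes W\to U$ is injective by Schur's lemma, and its image is a graded submodule. So $U\cong V\otimes W$. We make $W$ a $\gl_N$-module by letting the identity matrix act as $1$.

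Let $\pi:M\to V\otimes W$ be the resulting graded surjection of $\fp$-modules. For $v\in M_{\alpha+n}$ we have $D(u,0)v=(u|\alpha+n)v$, so Lemma \ref{iso} gives
$$\pi\big(D(u,r)v\big)=\big((u|\alpha+n)+ru^T\otimes1\big)\pi(v),\qquad \pi(t^sv)=(1\otimes X^s)\pi(v).$$
Comparing with \eqref{act}, we see that
$$M\to\V^\alpha(V,W),\qquad v\mapsto\pi(v)\otimes t^n\quad(v\in M_{\alpha+n}),$$
is a nonzero homomorphism of $\D$-modules. It is injective because $M$ is irreducible.
\end{proof}

\begin{thebibliography}{BGK}

\bibitem[BGK]{BGK} S. Berman, Y. Gao, Y. Krylyuk, Quantum tori and the structure of elliptic quasi-simple Lie algebras, J. Funct. Anal. 135 (1996), 339--389.

\bibitem[B]{B} Y. Billig, Jet modules, Canad. J. Math. 59 (2007), 712--729.

\bibitem[BF1]{BF1} Y. Billig, V. Futorny, Classification of simple cuspidal modules for solenoidal Lie algebras, Israel J. Math. 222 (2017), 109--123; arXiv:1306.5478.

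\bibitem[BF2]{BF2} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216; arXiv:1304.5458.

\bibitem[CM]{CM} W. Casselman, D. Mili\v{c}i\'c, Asymptotic behavior of matrix coefficients of admissible representations, Duke Math. J. 49 (1982), 869--930.

\bibitem[E]{E} S. Eswara Rao, Partial classification of modules for Lie algebra of diffeomorphisms of $d$-dimensional torus, J. Math. Phys. 45 (2004), 3322--3333.

\bibitem[HL]{HL} J. Hu, R. L\"u, Classification of simple Harish-Chandra modules over the Lie algebra of polynomial vector fields on $\C^n$ with constant divergence, arXiv:2612.44067.

\bibitem[L]{L} T. A. Larsson, Conformal fields: a class of representations of Vect$(N)$, Internat. J. Modern Phys. A 7 (1992), 6493--6508.

\bibitem[LT]{LT} W. Lin, S. Tan, Representations of the Lie algebra of derivations for quantum torus, J. Algebra 275 (2004), 250--274.

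\bibitem[LZ1]{LZ1} G. Liu, K. Zhao, Irreducible Harish Chandra modules over the derivation algebras of rational quantum tori, Glasg. Math. J. 55 (2013), 677--693.

\bibitem[LZ2]{LZ2} G. Liu, K. Zhao, Classification of irreducible bounded weight modules over the derivation Lie algebras of quantum tori, arXiv:1506.03869.

\bibitem[LuZ]{LuZ} R. L\"u, K. Zhao, Classification of irreducible weight modules over the twisted Heisenberg--Virasoro algebra, Commun. Contemp. Math. 12 (2010), 183--205.

\bibitem[M]{M} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\bibitem[N]{N} K.-H. Neeb, On the classification of rational quantum tori and the structure of their automorphism groups, Canad. Math. Bull. 51 (2008), 261--282.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules, Sci. Sinica Ser. A 29 (1986), 570--581.

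\bibitem[X]{X} C. Xu, Cuspidal modules for the derivation Lie algebra over a rational quantum torus, arXiv:1904.12504.

\end{thebibliography}

\end{document}
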